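\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bI}{\mathbf{I}}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\Ass}{Ass}
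\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[When do the Betti numbers of powers stabilize?]{When do the graded Betti numbers of powers of ideals stabilize?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bagheri and Lamei showed that the graded Betti numbers of the powers $I^t$ of a homogeneous ideal are given by finitely many quasi-polynomials once $t$ is large. We determine how large $t$ has to be. If $I$ is generated in degrees at most $d$ in $n$ variables, over any field, then $t\geq (d+2)^{(n+3)2^{n+4}}$ suffices. We also control the regions, the degrees and the periods of the quasi-polynomials. The same bound holds for the linearity of the regularity of $I^t$ and, without homogeneity, for the stability of the depth and the associated primes of $S/I^t$.

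The form of the bound is optimal: in the worst case each of these indices is $d^{2^{\Theta(n)}}$, with the same doubly exponential rate of growth as the worst regularity of a single ideal. A more general statement treats products of powers of several ideals acting on a module.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal of a polynomial ring $S=k[x_1,\ldots,x_n]$ over a field. Many invariants of $I^t$ behave simply for large $t$. Brodmann \cite{Br1,Br2} proved that the associated primes and the depth of $S/I^t$ are eventually constant, and Kodiyalam \cite{Ko1} that the total Betti numbers are eventually polynomial. For homogeneous $I$, the regularity of $I^t$ is eventually linear, by Cutkosky, Herzog and Trung \cite{CHT} and Kodiyalam \cite{Ko2}.

The graded Betti numbers $\beta_{i,\mu}(I^t)=\dim_k\tor_i^S(I^t,k)_\mu$ carry finer information. Their eventual support was described by Whieldon \cite{Wh} for ideals generated in one degree, and by Bagheri, Chardin and H\`a \cite{BCH} in general. Bagheri and Lamei \cite[Theorem 4.6]{BL} then proved that, for $t$ at least some $t_0$, finitely many lines $\mu=a_jt+b_j$ cut the $(\mu,t)$-plane into regions on which $\beta_{i,\mu}(I^t)$ is a quasi-polynomial. Their theorem gives no estimate for $t_0$ or for the $b_j$.

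Such estimates have been sought even for the regularity alone. There are results for ideals primary to the maximal ideal \cite{Be,Ch,EU}. Hoa \cite{Ho} records as open the problem of bounding the constant term of $\reg I^t$ and the point where linearity begins, and shows that both can be exponential in $n$. Two recent papers obtain bounds that are polynomial in the generating degree $d$ for fixed $n$. Trung \cite{Tr} treats associated primes of powers of monomial ideals, and Trung and Zhu \cite{TZ} treat the regularity of the integral closures $\overline{I^t}$. Piecewise quasi-polynomiality has been extended to many families of monomial ideals in \cite{DMMOW}, where bounds are left as a problem. We know of no bound polynomial in $d$ for the ordinary powers of an arbitrary ideal. General Gr\"obner estimates for the equations of the Rees algebra do not give one, because the number of generators of $I$, which can be of order $d^{n-1}$, enters the exponent.

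Write $\Reg(n,d)$ for the largest regularity of a homogeneous ideal generated in degrees at most $d$ in $n$ variables (Definition \ref{def:Reg}), and let $\mm=(x_1,\ldots,x_n)$. For a $\ZZ$-grading our result reads as follows.

\begin{theorem*}[See Theorem \ref{thm:main}]
Let $S$ be positively $\ZZ$-graded, and let $I$ be a nonzero proper homogeneous ideal of analytic spread $\ell$. Assume that the variables and the generators of $I$ have degrees at most $d$. Let $e_1<\cdots<e_m$ be the degrees of the forms $f\in I$ with $f^t\notin\mm I^t$ for all $t$, and put
$$W=3d\cdot\Reg\bigl(n+5,(d+2)^{2n+5}\bigr).$$
For every $i$ the following hold in the range $t>2W$, which contains the range $t\geq(d+2)^{(n+3)2^{n+4}}$.
\begin{itemize}
\item[(i)] $\beta_{i,\mu}(I^t)=0$ if $\mu<e_1t$ or $\mu>e_mt+W$.
\item[(ii)] On each region $e_jt+W<\mu<e_{j+1}t-W$, the function $\beta_{i,\mu}(I^t)$ is one quasi-polynomial, of degree at most $\ell-2$ and of period $\lcm\{e_{p'}-e_p : p\leq j<p'\}$.
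\item[(iii)] On each remaining line $\mu=e_jt+b$, $|b|\leq W$, it is a quasi-polynomial in $t$ of degree at most $\ell-1$, and a polynomial if $j=1$ or $j=m$.
\end{itemize}
\end{theorem*}

The same explicit bound applies to the theorems of Brodmann, Kodiyalam and Cutkosky--Herzog--Trung (Corollaries \ref{cor:brodmann} and \ref{cor:reg}). This answers the problem recorded in \cite{Ho}. Our second result shows that the function $\Reg$ cannot be avoided.

\begin{theorem*}[See Theorem \ref{thm:sharp}]
Let $n,d\geq3$. Among the ideals of a standard graded $S$ generated in degrees at most $d$, let $\tau(n,d)$ be the largest stabilization index of any one of the following: graded Betti numbers, regularity, depth, associated primes. Then
$$\frac{\Reg(n-2,d-2)-1}{d-2}\ \leq\ \tau(n,d)\ \leq\ 7d\cdot\Reg\bigl(n+5,(d+2)^{2n+5}\bigr).$$
In particular $\tau(n,d)=d^{2^{\Theta(n)}}$ as $n\to\infty$, uniformly in $d\geq 6$.
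\end{theorem*}

The general statement, Theorem \ref{thm:general}, concerns the modules $I_1^{t_1}\cdots I_s^{t_s}M$ and needs no grading. It makes the multigraded theorem \cite[Theorem 4.3]{BL} effective as well.

As in \cite{Ko1,BCH,BL}, we study $\bigoplus_t\tor_i^S(I^t,k)$, the Koszul homology of the Rees algebra. We place a homogenized Rees algebra in a graded domain of small dimension and multiplicity. The trace form embeds this domain, with small degrees, in a free module over a Noether normalization. Every module of Koszul boundaries can then be encoded as an ideal in $n+5$ variables, however many generators $I$ has. Comparison with free modules over a Noether normalization is also used in \cite{TZ}, for the normalized Rees algebra.

Section 2 collects facts on regularity. Section 3 passes from the regularity of a bigraded module to its Hilbert function. Section 4 proves the upper bounds and ends with the examples that give the lower bounds.

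\section{Preliminaries}

We use \cite{Ei} as a general reference.

\subsection{Regularity}
For a graded module $N$ put $\en N=\sup\{j : N_j\neq0\}$. If $N$ is finitely generated over a standard graded $k$-algebra $A$, then
$$\reg N=\max_i\{\en H^i_{A_+}(N)+i\}.$$
This number is unchanged by extension of $k$, and by restriction of scalars to a standard graded algebra over which $N$ is still finite. Over a polynomial ring, $\reg N\leq\rho$ if and only if $N$ has a graded free resolution whose $j$-th term is generated in degrees at most $\rho+j$ for all $j$. An exact sequence $0\to N'\to N\to N''\to0$ gives
\begin{equation}\label{eq:ses}
\reg N'\leq\max\{\reg N,\reg N''+1\},\qquad \reg N''\leq\max\{\reg N,\reg N'-1\}.
\end{equation}

\begin{remark}\label{rem:hilb}
For $t>\reg N$, the number $\dim_kN_t$ is the value of the Hilbert polynomial, and $N_t=0$ if and only if $N$ has finite length. For the second assertion, note that $N$ is generated in degrees at most $\reg N$, and that $\reg N=\en N$ when the length is finite.
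\end{remark}

\begin{definition}\label{def:Reg}
Fix the characteristic. We let $\Reg(n,d)$ be the maximum of $\reg J$, where $J$ runs over the nonzero proper homogeneous ideals generated in degrees at most $d$ in a standard graded polynomial ring in $n$ variables over a field of that characteristic.
\end{definition}

This function is nondecreasing in both arguments. By Caviglia and Sbarra \cite{CS}, who extended a bound of Galligo and Giusti to every characteristic,
\begin{equation}\label{eq:CS}
d\leq\Reg(n,d)\leq(2d)^{2^{n-2}}\qquad(n\geq2).
\end{equation}
The ideals of Mayr and Meyer \cite{MM}, in the form given by Bayer and Stillman \cite{BS}, show that there is an absolute constant $\varepsilon>0$ with
\begin{equation}\label{eq:MM}
\Reg(n,d)\geq d^{2^{\varepsilon n}}\qquad(d\geq4,\ n\geq1/\varepsilon).
\end{equation}

\subsection{Submodules of free modules}
Two extra variables suffice to turn a submodule of a free module of any rank into an ideal. Related encodings are used in \cite{Mc,Ul} to produce ideals of large regularity.

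\begin{lemma}\label{lem:encode}
Let $A$ be a standard graded polynomial ring in $\delta$ variables, one of which is $w$. Let $U\subseteq A^\nu$ be a graded submodule generated in degrees at most $c$, where $c,\nu\geq1$. Then
\begin{enumerate}
\item $\reg U\leq\Reg(\delta+2,c+\nu)$;
\item $U:_{A^\nu}w^\infty$ is generated in degrees at most $(2(c+\nu))^{2^{\delta+2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $A(-\nu)^\nu$ with $\bigoplus_{j=1}^\nu Ay^jz^{\nu-j}\subseteq A[y,z]$, and put
$$J=(U)+(z^\nu)+(y,z)^{\nu+1}.$$
This ideal is generated in degrees at most $c'=c+\nu$. As an $A$-module, $A[y,z]/J$ is the direct sum of $(A^\nu/U)(-\nu)$ and a free module of finite rank. Hence $\reg(A^\nu/U)+\nu\leq\reg J-1$, and (1) follows from \eqref{eq:ses}.

Take the reduced Gr\"obner basis of $J$ for the reverse lexicographic order with $w$ last. By Dub\'e's theorem \cite{Du}, its elements have degree at most
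$$2(c'^2/2+c')^{2^{\delta+1}}\leq(2c')^{2^{\delta+2}}.$$
Dividing each element by the largest possible power of $w$ gives generators of $J:w^\infty$; see \cite[Proposition 15.12]{Ei}. The ideal $J:w^\infty$ is graded by degree in $y,z$. Its lowest component for this grading is $(U:w^\infty)(-\nu)\oplus Az^\nu$, which is therefore generated over $A$ within the same bound. This proves (2).
\end{proof}

\subsection{Quasi-polynomials}
A function on $\ZZ^p$ is a \emph{quasi-polynomial of period $D$} if it agrees with a polynomial on each coset of $D\ZZ^p$. We do not require $D$ to be minimal. Its degree is the largest total degree of these polynomials. For $p=2$, such a function has a unique expression
$$\sum\zeta^\mu\eta^tP_{\zeta,\eta}(\mu,t)$$
with complex polynomials $P_{\zeta,\eta}$ and $\zeta^D=\eta^D=1$.

\begin{remark}\label{rem:expand}
Let $C(q)$ be a rational function whose poles, apart from $0$ and $\infty$, are $D$-th roots of unity. Let $\sum c^+(b)q^b$ and $\sum c^-(b)q^b$ be its Laurent expansions at $0$ and at $\infty$. Then $c^+-c^-$ is a quasi-polynomial of period $D$ on all of $\ZZ$. By partial fractions it is enough to check two cases. The difference is zero for a Laurent polynomial, and it is $\zeta^b\binom{b+j-1}{j-1}$ for $(1-\zeta q)^{-j}$.
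\end{remark}

\section{Hilbert functions of bigraded modules of bounded regularity}

Let $P=k[T_1,\ldots,T_r]$ with $\deg T_j=(d_j,1)$ and $1\leq d_j\leq d$. Let $B=\bigoplus B_{\mu,t}$ be a finitely generated bigraded $P$-module. Its regularity will always refer to the standard grading by $t$.

Vector partition functions \cite{St} give the qualitative form of $\dim_kB_{\mu,t}$, as in \cite{BL}. To keep track of the constants we use residues, in the one-variable case of the method of \cite{SV}.

\begin{proposition}\label{prop:bigraded}
Let $\ell\geq1$ and $\rho\geq d\ell$ be integers, and put $W=3d\rho$. Assume that $\dim B\leq\ell$, that $\reg B\leq\rho$, and that $B$ is generated in degrees $(\mu,t)$ with $0\leq\mu\leq d\rho$ and $t\geq0$. Let $E=\{e_1<\cdots<e_m\}$ be a nonempty subset of $\{1,\ldots,d\}$ such that $T_j$ is nilpotent on $B$ whenever $d_j\notin E$.
\begin{enumerate}
\item For $t\geq\rho$ one has $B_{*,t+1}=\sum_{d_j\in E}T_jB_{*,t}$. For every $t$, one has $B_{\mu,t}=0$ if $\mu>e_mt+W$.
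\item For $1\leq j<m$ there is a quasi-polynomial $Q_j$, of degree at most $\ell-2$ and of period $D_j=\lcm\{e_{p'}-e_p : p\leq j<p'\}$, such that
$$\dim_kB_{\mu,t}=Q_j(\mu,t)\quad\text{if }t>\rho\text{ and }e_jt+W<\mu<e_{j+1}t-W.$$
\item Put $Q_0=Q_m=0$. Let $1\leq j\leq m$ and $|b|\leq W$. On the half-line $\mu=e_jt+b$, $t>2W$, the function $\dim_kB_{\mu,t}$ differs from each of $Q_{j-1}$ and $Q_j$ by a polynomial in $t$ of degree at most $\ell-1$.
\item Either $B_{*,t}=0$ for all $t>\rho$, or there are $e\in E$ and $b$ with $|b|\leq W$ such that $\en B_{*,t}=et+b$ for all $t>2W$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $k$ is infinite. For $e\in E$, the image of $k[T_j : d_j=e]$ in $P/\Ann B$ has some dimension $n_e\leq\ell$. Choose $n_e$ independent linear forms in these variables over which this image is finite. Let $A\subseteq P$ be the polynomial ring generated by all the chosen forms. It has $v=\sum n_e\leq d\ell\leq\rho$ variables, and $B$ is a finite bigraded $A$-module of regularity at most $\rho$.

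Every nonzero $B_{\mu,t}$ has $t\geq 0$ and $0\leq\mu\leq d\rho+dt$. The minimal generators of $B$ over $A$ have $t\leq\rho$, hence $\mu\leq2d\rho$. This gives (1).

The minimal resolution over $A$ gives
$$H(q,z):=\sum_{\mu,t}\dim_kB_{\mu,t}\,q^\mu z^t=\frac{K(q,z)}{\prod_{e\in E}(1-q^ez)^{n_e}},$$
where every monomial $q^\mu z^t$ of $K$ satisfies $0\leq t\leq\rho+v$ and $0\leq\mu\leq d\rho+dt$. In particular, these monomials satisfy $|\mu-et|\leq W$ for all $e\in E$.

Regard $H$ as a rational function of $z$ over $\QQ(q)$. It has degree at most $\rho$, so for $t>\rho$ the form $Hz^{-t-1}dz$ has no residue at infinity. The residue theorem and the substitutions $z=q^{-e}u$ yield
\begin{equation}\label{eq:residue}
\sum_\mu\dim_kB_{\mu,t}\,q^\mu=\sum_{e\in E}q^{et}C_e(q,t)\qquad(t>\rho),
\end{equation}
where
$$C_e(q,t)=-\Res_{u=1}\ \frac{K(q,q^{-e}u)\,u^{-t-1}\,du}{(1-u)^{n_e}\prod_{e'\neq e}(1-q^{e'-e}u)^{n_{e'}}}.$$
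By Leibniz's rule, $C_e$ is a sum of terms $\pi(t)q^bG(q)$. Here $\pi$ is a polynomial of degree less than $n_e$, $|b|\leq W$, and $G$ is a product of factors $1/(1-q^{e'-e})$ with $e'\neq e$. Each such $G$ is regular at both $0$ and $\infty$.

Let $c_e^+(b,t)$ and $c_e^-(b,t)$ be the coefficients of $q^b$ in the expansions of $C_e$ at $0$ and at $\infty$. For fixed $b$ they are polynomials in $t$ of degree at most $\ell-1$, and
\begin{equation}\label{eq:vanish}
c_e^+(b,t)=0\ \text{ for }b<-W,\qquad c_e^-(b,t)=0\ \text{ for }b>W.
\end{equation}
By Remark \ref{rem:expand}, $c_e:=c_e^+-c_e^-$ is a sum of polynomials in $(b,t)$ multiplied by characters $\zeta^b$, with $\zeta$ a root of unity. The left side of \eqref{eq:residue} is a polynomial in $q$, so its two expansions agree:
\begin{equation}\label{eq:two}
\dim_kB_{\mu,t}=\sum_ec_e^+(\mu-et,t)=\sum_ec_e^-(\mu-et,t)\qquad(t>\rho).
\end{equation}
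Thus the quasi-polynomial $\sum_ec_e(\mu-et,t)$ vanishes for $t>\rho$, and hence identically. For $0\leq j\leq m$ define
\begin{equation}\label{eq:Q}
Q_j(\mu,t)=\sum_{p\leq j}c_{e_p}(\mu-e_pt,t)=-\sum_{p'>j}c_{e_{p'}}(\mu-e_{p'}t,t).
\end{equation}
The equality in (2) follows from \eqref{eq:vanish} and \eqref{eq:two}.

A character $\zeta^\mu\eta^t$ that occurs in $Q_j$ must occur in both sums in \eqref{eq:Q}. So $\eta=\zeta^{-e_p}=\zeta^{-e_{p'}}$ for some $p\leq j<p'$, and $D_j$ is a period. Suppose that $Q_j$ is a nonzero polynomial of degree $\kappa$ on some coset of $D_j\ZZ^2$. It is nonnegative at the points of this coset in the region of (2), so its leading form is positive on an open subcone of $\{e_jt<\mu<e_{j+1}t\}$. Summing over $\mu$ shows that $\dim_kB_{*,t}$ grows at least like $t^{\kappa+1}$ along an arithmetic progression. Hence $\kappa+1\leq\ell-1$, which completes (2).

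Let $\mu=e_jt+b$ with $|b|\leq W$ and $t>2W$. Then $\mu-e_pt>W$ for $p<j$, and $\mu-e_pt<-W$ for $p>j$. Therefore
$$\dim_kB_{\mu,t}=Q_{j-1}(\mu,t)+c_{e_j}^+(b,t)=Q_j(\mu,t)+c_{e_j}^-(b,t),$$
and (3) follows.

If $B$ has finite length, the first alternative of (4) holds. Otherwise we may shrink $E$ so that some variable $T$ of degree $(e,1)$, with $e=\max E$, is not nilpotent on $B$. Some minimal generator of $B$ is then killed by no power of $T$. So $b(t)=\en B_{*,t}-et$ is at least $-d\rho$ for $t\geq\rho$. By (1), $b(t)\leq W$, and $b(t)$ is nonincreasing for $t\geq\rho$. Fix $t_1>2W$. By (3), $\dim_kB_{et+b(t_1),t}$ is a polynomial for $t>2W$. It is nonzero at $t_1$, hence at all large $t$. Thus $b(t)\geq b(t_1)$ for large $t$, and so $b(t)$ is constant for $t\geq t_1$.
\end{proof}

\section{Effective bounds for Betti numbers of powers}

\subsection{Several ideals and a module}
No grading is assumed here, and the degree of a polynomial is its usual total degree. Let $n,s,d,g\geq1$. Let $I_l=(f_{l1},\ldots,f_{lr_l})$, for $1\leq l\leq s$, be ideals of $S$ with $\deg f_{lj}\leq d$. Let $M=S^g/N$, where $N$ is generated by vectors whose entries have degree at most $d$.

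For $\bt\in\NN^s$ write $\bI^\bt=I_1^{t_1}\cdots I_s^{t_s}$ and $|\bt|=t_1+\cdots+t_s$. For a prime $\pp$ of $S$ with residue field $k(\pp)$, put
$$B_i(\pp)=\bigoplus_{\bt\in\NN^s}\tor_i^S(\bI^\bt M,k(\pp)).$$
This is a finitely generated module over $k(\pp)[T]=k(\pp)[T_{lj}]$, where $T_{lj}$ acts through multiplication by $f_{lj}$. We grade it by $|\bt|$. Set
\begin{equation}\label{eq:rho}
\rho=\begin{cases}
\Reg\bigl(n+s+4,(d+2)^{2n+2s+3}\bigr)&\text{if $g=1$ and $N=0$},\\[1mm]
\bigl(g(d+2)^{2n+2s+4}\bigr)^{4^{n+s+3}}&\text{otherwise.}
\end{cases}
\end{equation}
Our aim is to prove $\reg B_i(\pp)\leq\rho$.

For the next two statements assume that $k$ is algebraically closed. Let $S'=S[x_0]$ and
$$F_{lj}=x_0^df_{lj}(x_1/x_0,\ldots,x_n/x_0).$$
Homogenize the generators of $N$ to degree $d$ in the same way. They generate a submodule $N'\subseteq S'^g$, and we put $M'=S'^g/N'$. Give all the variables of $S'[u_1,\ldots,u_s,w^{\pm1}]$ degree one, and consider the subalgebra
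$$R=S'[u_1,\ldots,u_s,\,w,\,y_{lj}],\qquad y_{lj}=F_{lj}u_l/w^d.$$
It is a standard graded domain with $R[w^{-1}]=S'[u,w^{\pm1}]$. Put
$$\delta=\dim R=n+s+2,\qquad h=(d+2)^{n+s+1}.$$

\begin{lemma}\label{lem:trace}
There is a polynomial subring $A=k[\theta_1,\ldots,\theta_{\delta-1},w]$ of $R$, with $\theta_j\in R_1$, such that $R$ is generated as an $A$-module in degrees at most $h^2$. Moreover, there is an injective graded $A$-linear map $\varphi:R(-h^2)\to A^h$.
\end{lemma}

\begin{proof}
Setting $w=1$ embeds $R_j$ in the space of polynomials of degree at most $(d+1)j$ in $\delta-1$ variables. Hence $\dim_kR_1\leq h$, and the multiplicity of $R$ is at most $(d+1)^{\delta-1}\leq h$.

Let $L=k(x_0,\ldots,x_n,u,w)$ be the fraction field of $R$, and choose $\theta_1,\ldots,\theta_{\delta-1}\in R_1$ general. Together with $w$ they form a system of parameters. Their differentials and that of $w$ form a basis of $\Omega_{L/k}$, since this is an open condition satisfied by $x_0,\ldots,x_n,u_1,\ldots,u_s$. So $R$ is finite over $A$, and $L$ is separable over the fraction field $L_0$ of $A$. The degree $h'=[L:L_0]$ is the multiplicity of $R$, so $h'\leq h$.

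Since $A$ is normal, each element of $R$ satisfies a monic equation over $A$ of degree at most $h$, and its trace lies in $A$. Thus $R$ is generated over $A$ by the monomials in a basis of $R_1$ with all exponents less than $h$. They have degree at most $h^2$. Choose among them a basis $b_1,\ldots,b_{h'}$ of $L$ over $L_0$, and set
$$\varphi(v)=\bigl(w^{h^2-\deg b_j}\Tr_{L/L_0}(b_jv)\bigr)_{1\leq j\leq h'}\in A^{h'}\subseteq A^h.$$
The trace commutes with the action of $k^*$ that defines the grading, so $\varphi$ raises degrees by $h^2$. It is injective because the trace form is nondegenerate.
\end{proof}

Let $X$ be the image of $R^g$ in $M'[u,w^{\pm1}]$. It is a graded $R$-module generated in degree zero.

\begin{proposition}\label{prop:koszul}
The Koszul homology of $X$ satisfies $\reg H_i(x_1,\ldots,x_n;X)\leq\rho$ for all $i$.
\end{proposition}

\begin{proof}
Let $U=N'R\subseteq R^g$. Then $X=R^g/(U:_{R^g}w^\infty)$. Apply $\varphi$ coordinatewise and put
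$$V=\varphi(U):_{A^{gh}}w^\infty.$$
As $\varphi$ is injective and $w\in A$, we have $\varphi^{-1}(V)=U:_{R^g}w^\infty$. So $\varphi$ induces an embedding $X(-h^2)\subseteq A^{gh}/V$.

We claim that if $b\leq2^n$ and $Y\subseteq X^b$ is a graded $R$-submodule generated in degrees at most one, then
\begin{equation}\label{eq:claim}
\reg Y\leq\rho-h^2.
\end{equation}
By Lemma \ref{lem:trace}, $Y(-h^2)\cong Y'/V^b$, where $Y'\subseteq A^{ghb}$ is generated over $A$ by $V^b$ and by elements of degree at most $2h^2+1$.

If $g=1$ and $N=0$, then $V=0$. Since
$$2h^2+1+2^nh\leq3h^2\leq(d+2)^{2n+2s+3},$$
Lemma \ref{lem:encode}(1) gives $\reg Y'\leq\rho$, which is \eqref{eq:claim}.

In the other case, $\varphi(U)$ is generated over $A$ in degrees at most $d+2h^2$, and $d+2h^2+gh\leq3gh^2$. By Lemma \ref{lem:encode}(2), $V$ is generated in degrees at most $c=(6gh^2)^{2^{\delta+2}}$, and hence so is $Y'$. Since $2^ngh\leq c$, Lemma \ref{lem:encode}(1) and \eqref{eq:CS} bound both $\reg V$ and $\reg Y'$ by
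$$\Reg(\delta+2,2c)\leq(4c)^{2^\delta}\leq(7gh^2)^{4^{\delta+1}}\leq\rho.$$
Now \eqref{eq:claim} follows from \eqref{eq:ses}.

Let $K_i=X(-i)^{\binom ni}$ be the $i$-th term of the Koszul complex, and let $Y_i\subseteq Z_i\subseteq K_i$ be its boundaries and cycles. The claim applies to $K_i(i)$ and $Y_i(i)$. So $K_i$ and $Y_i$ have regularity at most $\rho-h^2+i$. By \eqref{eq:ses} and the exact sequences
$$0\to Z_i\to K_i\to Y_{i-1}\to0,\qquad 0\to Y_i\to Z_i\to H_i\to0,$$
the same bound holds for $Z_i$ and then for $H_i$. Finally, $i\leq n\leq h^2$.
\end{proof}

We return to an arbitrary field.

\begin{theorem}\label{thm:general}
Let $\rho$ be as in \eqref{eq:rho}.
\begin{enumerate}
\item For every prime $\pp$ of $S$ and every $i$, one has $\reg B_i(\pp)\leq\rho$.
\item Suppose that $S$ and $M$ are graded by an abelian group $G$, and that the variables, the $f_{lj}$ and the $g$ generators of $M$ are homogeneous. Then $B_i(\mm)$ is generated by homogeneous elements whose $G$-degrees have the following form: the degree of one of the generators of $M$, plus a sum of at most $\rho$ terms, each the degree of a variable or of an $f_{lj}$.
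\end{enumerate}
\end{theorem}

\begin{proof}
Let $k'$ be an algebraic closure of $k(\pp)$. Flat base change gives
$$\tor_i^S(\bI^\bt M,k(\pp))\otimes_{k(\pp)}k'=\tor_i^{S\otimes_kk'}\bigl(\bI^\bt(M\otimes_kk'),k'\bigr),$$
where $k'$ is the residue field of a rational point of $S\otimes_kk'$. Translating this point to the origin does not increase degrees. We may therefore assume that $k$ is algebraically closed and $\pp=\mm$. In (2) no translation is needed. Now $B_i(\mm)=\bigoplus_\bt H_i(x;\bI^\bt M)$, where $x=x_1,\ldots,x_n$.

Besides the standard degree, $R$ and $X$ carry two further gradings. One is the multidegree $\bt$ in $u_1,\ldots,u_s$. The other is a \emph{weight}, for which $S'$ and $M'$ have weight $0$, each $u_l$ has weight $d$, and $w$ has weight $1$. The $y_{lj}$ have weight $0$. So all weights in $R$ and $X$ are nonnegative, and the part of $X$ of weight zero is
$$X^0=\bigoplus_\bt(\bI'^{\,\bt}M')\,u^\bt w^{-d|\bt|},\qquad I_l'=(F_{l1},\ldots,F_{lr_l}).$$

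The module $H_i(x;X)$ is killed by $x$. It is therefore finite over $k[x_0,u,w,T]$, with $T_{lj}$ acting as $y_{lj}$. Take its minimal free resolution over this ring, homogeneous for all three gradings. By Proposition \ref{prop:koszul}, a basis element of the $j$-th term has standard degree at most $\rho+j$. On the variables and on the homogeneous elements of $H_i(x;X)$, the weight is nonnegative and $|\bt|$ is at most the standard degree. By minimality the same is true of all basis elements. Consequently the part of weight zero is a free resolution of $H_i(x;X^0)$ over $k[x_0,T]$, and the basis elements of its $j$-th term have $|\bt|\leq\rho+j$.

Setting $x_0=1$ is an exact functor on graded $k[x_0]$-modules. It takes $M'$ to $M$ and $\bI'^{\,\bt}M'$ to $\bI^\bt M$, and it commutes with Koszul homology. We obtain a free resolution of $B_i(\mm)$ over $k[T]$ whose $j$-th term is generated in degrees $|\bt|\leq\rho+j$. This proves (1).

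The module $H_i(x;X^0)$ is generated in standard degrees at most $\rho$. Hence $B_i(\mm)$ is generated by classes of cycles that are $k$-linear combinations of chains
$$x^\alpha f^\lambda v\otimes\epsilon_{j_1}\wedge\cdots\wedge\epsilon_{j_i},\qquad|\alpha|+|\lambda|+i\leq\rho.$$
Here $f^\lambda$ is a monomial in the $f_{lj}$, $v$ is one of the generators of $M$, and $\epsilon_j$ is the Koszul generator belonging to $x_j$. Taking the $G$-homogeneous components of these cycles proves (2).
\end{proof}

\begin{remark}
Let $r=\sum r_l$. In the situation of (2), every shift $(\mu,\bt)$ in the minimal resolution of $B_i(\mm)$ over $k[T]$ has $|\bt|\leq\rho+r$. It is the degree of a generator as in (2) plus the degree of a monomial in $T$. The shifts thus lie in an explicit finite set. The regions of \cite[Theorem 4.3]{BL} are cut out by the walls of a chamber complex translated by these shifts, so all the constants in that theorem are now bounded.
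\end{remark}

The bound does not depend on $\pp$, and this gives an effective form of the theorems of Brodmann and Kodiyalam. Taking $M=S/J$ covers ideals in any finitely generated $k$-algebra.

\begin{corollary}\label{cor:brodmann}
Let $s=1$ and $I=I_1$. In the range $t>\rho$, and for every prime $\pp$, the Betti numbers of $(I^tM)_\pp$ over $S_\pp$ are polynomials in $t$, and $\depth(M/I^tM)_\pp$ is constant. In particular $\Ass(M/I^tM)$ is constant for $t>\rho$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:general} and Remark \ref{rem:hilb}, each Betti number of $(I^tM)_\pp$ is a polynomial for $t>\rho$, and is either always zero or never zero in this range.

If $I\not\subseteq\pp$, then $(M/I^tM)_\pp=0$. Let $I\subseteq\pp$ and $t>\rho$. Then $B_i(\pp)_t=\sum_jT_{1j}B_i(\pp)_{t-1}$, while each $f_{1j}$ kills $\tor_i^S(M,k(\pp))$. So the natural map $B_i(\pp)_t\to\tor_i^S(M,k(\pp))$ is zero for all $i$, and
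$$\beta_i\bigl((M/I^tM)_\pp\bigr)=\beta_i(M_\pp)+\beta_{i-1}\bigl((I^tM)_\pp\bigr).$$
The projective dimension of $(M/I^tM)_\pp$ is therefore constant. So is its depth, by the Auslander--Buchsbaum formula. The associated primes are those at which the depth is zero.
\end{proof}

\subsection{One ideal in a positively $\ZZ$-graded ring}
Let $S$ be positively $\ZZ$-graded. Let $I$ be a nonzero proper ideal, minimally generated by forms $f_1,\ldots,f_r$. Assume that the variables and the $f_j$ have degrees at most $d$. The fiber ring $\mathcal F=\bigoplus_tI^t/\mm I^t$ has dimension $\ell$, the analytic spread of $I$, and $1\leq\ell\leq n$.

Let $E=\{e_1<\cdots<e_m\}$ be the set of degrees of those $f_j$ whose class in $\mathcal F$ is not nilpotent. This is the set used in the introduction, and $e_m$ is the slope identified in \cite{Ko2}. The least degree of a generator of $I$ belongs to $E$, so it equals $e_1$. Put
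$$\rho=\Reg\bigl(n+5,(d+2)^{2n+5}\bigr),\qquad W=3d\rho,\qquad D_j=\lcm\{e_{p'}-e_p : p\leq j<p'\}.$$
From \eqref{eq:CS} and the inequality $(1+d/2)^{16}\geq8d$ we get
\begin{equation}\label{eq:explicit}
2W+n\leq7d\rho<(d+2)^{(n+3)2^{n+4}}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $i$ the following hold in the range $t>2W$.
\begin{itemize}
\item[(i)] $\beta_{i,\mu}(I^t)=0$ if $\mu<e_1t$ or $\mu>e_mt+W$. This part holds for all $t\geq1$.
\item[(ii)] For $1\leq j<m$ there is a quasi-polynomial $Q_{i,j}$, of degree at most $\ell-2$ and period $D_j$, such that
$$\beta_{i,\mu}(I^t)=Q_{i,j}(\mu,t)\quad\text{whenever}\quad e_jt+W<\mu<e_{j+1}t-W.$$
\item[(iii)] For $1\leq j\leq m$ and $|b|\leq W$, the function $t\mapsto\beta_{i,e_jt+b}(I^t)$ is a quasi-polynomial of degree at most $\ell-1$. It is a polynomial if $j\in\{1,m\}$, and has period $\gcd(D_{j-1},D_j)$ otherwise.
\item[(iv)] Either $\tor_i^S(I^t,k)=0$ throughout the range, or $\en\tor_i^S(I^t,k)=a_it+b_i$ throughout the range, with $a_i\in E$ and $|b_i|\leq W$.
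\end{itemize}
\end{theorem}

\begin{proof}
The usual total degree of each $f_j$ is at most $d$. So Theorem \ref{thm:general} applies with $s=1$ and $M=S$. It shows that $B=B_i(\mm)$ has regularity at most $\rho$ and is generated in degrees $(\mu,t)$ with $0\leq\mu\leq d\rho$. Since $B$ is a finite $\mathcal F$-module, $\dim B\leq\ell$, and $T_j$ is nilpotent on $B$ when $\deg f_j\notin E$. Also $\rho\geq dn\geq d\ell$ by \eqref{eq:CS}.

Proposition \ref{prop:bigraded} now gives every assertion except the vanishing for $\mu<e_1t$. That holds because $I^t$ is zero in degrees below $e_1t$.
\end{proof}

\begin{corollary}\label{cor:reg}
Assume that the grading is standard. Then
\begin{enumerate}
\item $e_mt\leq\reg I^t\leq e_mt+W$ for all $t\geq1$;
\item $\reg I^t-e_mt$ is constant for $t\geq2W+n$;
\item the largest degree of a minimal generator of $I^t$ is linear for $t>2W$, and $I^{t+1}=(I_{\leq e_m})I^t$ for $t\geq\rho$.
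\end{enumerate}
\end{corollary}

\begin{proof}
We have $\reg I^t=\max_{0\leq i<n}\{\en\tor_i^S(I^t,k)-i\}$, and $I^t$ has a minimal generator of degree $e_mt$. So (1) follows from Theorem \ref{thm:main}(i), and $a_0=e_m$ in (iv). If $a_i<e_m$ and $t\geq2W+n$, then $a_it+b_i-i<e_mt$. Thus the maximum is attained among the indices with $a_i=e_m$, which gives (2). The first part of (3) is (iv) for $i=0$. The second follows from Proposition \ref{prop:bigraded}(1) for $B=\mathcal F$ and Nakayama's lemma.
\end{proof}

Part (3) answers Problems 2 and 3 of \cite[Section 1]{Ho} for all homogeneous ideals.

\begin{remark}
For the complete intersection of degrees $2,3,6$ in \cite[Example 4.7]{BL}, one has
$$\beta_{0,\mu}(I^t)=\lfloor(\mu-2t)/4\rfloor+1\qquad(2t\leq\mu\leq3t).$$
So the degree $\ell-2=1$ and the period $D_1=4$ in (ii) are attained. On a line $\mu=3t-b$ with $b\geq0$ this function is not eventually polynomial, so periods are needed in (iii) for $1<j<m$. For the same reason, the congruence in \cite[Theorem 4.6(iii)]{BL} has to be read as a condition on the pair $(\mu,t)$, as it is in \cite[Proposition 4.5]{BL}.
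\end{remark}

\subsection{Examples and sharpness}
We now transfer the regularity of one ideal to the powers of another, at the cost of two variables. The device is to use generators whose pairwise products lie in the square of a reduction. It also occurs in the monomial examples of \cite{Ho}.

Let $n,d\geq3$, and put $c=d-2$ and $\sigma=\Reg(n-2,c)-1$. Let $Y=k[x_1,\ldots,x_{n-2}]$ be standard graded, with irrelevant ideal $\nn$. For a suitable infinite field $k$ there is an ideal $J\subset Y$, generated in degrees at most $c$, with $\reg Y/J=\sigma$. We may arrange that
\begin{equation}\label{eq:J}
\en H^0_\nn(Y/J)=\reg Y/J=\sigma.
\end{equation}
Indeed, $\reg Y/J=\max\{\en H^0_\nn(Y/J),\reg Y/(J,\theta)\}$ for a general linear form $\theta$, by \cite[Proposition 20.20]{Ei}. As long as \eqref{eq:J} fails, we replace $J$ by $(J,\theta)$. This keeps the regularity and lowers the dimension, so the process ends.

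Let $S=Y[y,z]$, with irrelevant ideal $\mm$, and let $\qq=(y^2,z^2)$.

\begin{example}\label{ex:late}
The ideal $I=\qq\,\nn^c+yzJ_{\geq c}S$ is generated by forms of degree $d$. Since $(yzJ_{\geq c})^2\subseteq(\qq\nn^c)^2$, we have
$$I^t=\qq^t\nn^{ct}+yz\,\qq^{t-1}J_{\geq ct}\qquad(t\geq1).$$
Compare this with $L_t=(y,z)^{2t}\nn^{ct}=(y,z)^{2t}\cap\nn^{ct}S$. The only monomials in $y,z$ that lie in $(y,z)^{2t}$ but not in $\qq^t$ are the $t$ generators of $yz\,\qq^{t-1}$. Hence there is an exact sequence
$$0\to I^t\to L_t\to\bigl((Y/J)_{\geq ct}\bigr)(-2t)^{\oplus t}\to0,$$
in which $y$ and $z$ kill the last module. The ideal $L_t$ has a linear resolution, being a tensor product of two ideals with linear resolutions. Also $\mm\notin\Ass(S/L_t)$. It follows that
$$H^0_\mm(S/I^t)\cong\bigl(H^0_\nn(Y/J)_{\geq ct}\bigr)(-2t)^{\oplus t}.$$
By \eqref{eq:J},
\begin{equation}\label{eq:late}
\tor_{n-1}^S(I^t,k)\neq0\iff\mm\in\Ass(S/I^t)\iff t\leq\sigma/c.
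\end{equation}
If $t<\sigma/c$, the same isomorphism gives $\reg I^t\geq\sigma+2t+1\geq dt+2$. If $t\geq\sigma/c$, then $\reg(Y/J)_{\geq ct}\leq ct$, and the exact sequence gives $dt\leq\reg I^t\leq dt+1$.
\end{example}

\begin{example}\label{ex:wide}
The ideal $I=\qq+yzJS$ is generated in degrees at most $d$ and has $E=\{2\}$. As before, $I^t=\qq^t+yz\,\qq^{t-1}J$, and
$$0\to I^t\to(y,z)^{2t}\to(Y/J)(-2t)^{\oplus t}\to0$$
is exact. By \eqref{eq:ses} and \eqref{eq:J}, $\reg I^t=2t+\Reg(n-2,d-2)$ for every $t\geq1$. So the width $W$ in Theorem \ref{thm:main} and Corollary \ref{cor:reg} cannot be replaced by a number smaller than $\Reg(n-2,d-2)$.
\end{example}

The \emph{stabilization index} of the graded Betti numbers of the powers of $I$ is the least $t_0\geq1$ such that (i)--(iii) of Theorem \ref{thm:main} hold in the range $t\geq t_0$, for some value of $W$. For the regularity it is the least $t_0\geq 1$ from which $\reg I^t$ is linear. For the depth and the associated primes of $S/I^t$ it is the least $t_0\geq 1$ from which they are constant.

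\begin{theorem}\label{thm:sharp}
Fix the characteristic and one of these four indices. Let $\tau(n,d)$ be its maximum over the nonzero proper homogeneous ideals generated in degrees at most $d$ in standard graded polynomial rings in $n$ variables. For $n,d\geq3$,
$$\frac{\Reg(n-2,d-2)-1}{d-2}\leq\tau(n,d)\leq7d\cdot\Reg\bigl(n+5,(d+2)^{2n+5}\bigr)<(d+2)^{(n+3)2^{n+4}}.$$
In particular $\tau(n,d)=d^{2^{\Theta(n)}}$ as $n\to\infty$, uniformly in $d\geq6$. Moreover, the growth rate
$$\alpha(f)=\limsup_{n\to\infty}\Bigl(\limsup_{d\to\infty}\frac{\log f(n,d)}{\log d}\Bigr)^{1/n}$$
satisfies $\alpha(\tau)=\alpha(\Reg)$.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem \ref{thm:main}, Corollaries \ref{cor:brodmann} and \ref{cor:reg}, and \eqref{eq:explicit}.

For the lower bound take the ideal of Example \ref{ex:late}. The computations there show that its indices for regularity, depth and associated primes are at least $\sigma/c$. For the Betti numbers, note that $E=\{d\}$. If (i)--(iii) hold for $t\geq t_0$, then $\beta_{n-1,dt+b}(I^t)$ is a polynomial for $t\geq t_0$, for every $b\in\ZZ$. By \eqref{eq:late} all these polynomials vanish for large $t$, so they are zero. Applying \eqref{eq:late} at $t=t_0$ gives $t_0>\sigma/c$.

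The estimate $d^{2^{\Theta(n)}}$ now follows from \eqref{eq:MM}. Finally, let $a(n)$ be the inner upper limit for $f=\Reg$. The inner upper limit for $f=\tau$ lies between $a(n-2)-1$ and $1+(2n+5)a(n+5)$. By \eqref{eq:CS} and \eqref{eq:MM}, $2^{\varepsilon n}\leq a(n)\leq2^{n-2}$ for large $n$. Taking $n$-th roots gives $\alpha(\tau)=\alpha(\Reg)$.
\end{proof}

We do not determine the number $\alpha(\Reg)\in(1,2]$. Theorem \ref{thm:sharp} shows that finding the exact rate for powers is the same problem as finding it for the regularity of a single ideal. We also do not claim that the dependence on $s$ in \eqref{eq:rho}, or the base $4$ in the exponent for general modules, is best possible.

\end{document}
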